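\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tn}[1]{\|#1\|_{\mathbf{T}}}

\title{The condition number of a randomly perturbed matrix:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tao and Vu showed that a random integer matrix with independent, suitably
anti-concentrated rows has a polynomially bounded condition number, outside an
event of probability $n^{-A}$. We give a short, self-contained proof. It
consists of two uses of a one-line Fourier inequality and a union bound modulo
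primes. No inverse Littlewood--Offord theorem is needed, and one of the two
hypotheses of the original theorem can be dropped.
\end{abstract}

\section{Introduction}

\subsection{The condition number}
Write $\sigma_1(M)\ge\dots\ge\sigma_n(M)$ for the singular values of an $n$ by
$n$ matrix $M$. The condition number $\kappa(M)=\sigma_1(M)/\sigma_n(M)$
measures how much rounding errors can be amplified when one solves $Mx=b$. If the
entries of $M$ are polynomially bounded in $n$, then so is $\sigma_1(M)$. A
polynomial bound on $\kappa(M)$ then amounts to a bound
$\sigma_n(M)\ge n^{-O(1)}$.

\subsection{Random noise}
The smoothed analysis of Spielman and Teng \cite{ST} predicts that adding noise
to any input makes it well conditioned. Sankar, Spielman and Teng \cite{SST}
confirmed this for Gaussian noise. Tao and Vu \cite{TV} treated discrete noise.
Their main theorem also allows the entries within a row to be dependent. The aim
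of this paper is to prove that theorem, in full generality, by an elementary
argument.

Throughout, $n$ is sufficiently large in terms of the constants $\mu,A,C,D,K$
that appear below, and all asymptotic notation is uniform once these are fixed.
We write $e(x)=\exp(2\pi ix)$, $\|\cdot\|$ for the Euclidean norm, and $\tn{x}$
for the distance from $x\in\R$ to $\Z$.

\section{The results}

\subsection{Independent entries}
As in \cite{TV}, for $0<\mu\le1/2$ an integer-valued random variable $x$ is
\emph{$(\mu,D)$-bounded} if there is an integer $1\le k\le D$ with
\[
|\E\,e(xt)|\le 1-\mu+\mu\cos2\pi kt\qquad\text{for all }t\in\R .
\]
A random sign, for instance, is $(1/4,2)$-bounded.

\begin{theorem}[{\cite[Theorem 2.11]{TV}}]\label{thm:indep}
Given positive constants $\mu\le1/2$, $A$, $C$, $D$, there is a constant $B$ with
the following property. Let $M$ be a fixed $n$ by $n$ integer matrix, and let
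$N_n$ have independent $(\mu,D)$-bounded entries. If the entries of both matrices
are at most $n^C$ in absolute value, then
\[
\P\big(\sigma_n(M+N_n)\le n^{-B}\big)\le n^{-A}.
\]
\end{theorem}

In particular, $\kappa(M+N_n)\le 2n^{B+C+1}$ with probability at least
$1-n^{-A}$.

\subsection{The general result}

\begin{definition}[\cite{TV}]\label{def:type}
A random vector $X\in\Z^n$ is of \emph{type $(\mu,C,K)$} if it has these three
properties.
\begin{itemize}
\item (Boundedness) Its coordinates lie in $[-n^C,n^C]$.
\item (Non-degeneracy) $\P(|X\cdot y|\le n^{-2})\le1-\mu/2$ for every unit vector
$y$.
\item (Concentration) There are positive integers $a_1,\dots,a_n$, whose least
common multiple $a$ is at most $n^K$, such that for all $w\in\Z^n$ and $b\in\Z$,
\[
\P(X\cdot w=b)\le\int_0^1\prod_{j=1}^n\big(1-\mu+\mu\cos2\pi a_jw_jt\big)\,dt .
\]
\end{itemize}
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
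Let $0<\mu\le1/2$, let $A,C,K$ be positive integers, and put
\[
B=3(C+K+5)(A+C+5).
\]
If the rows of the $n$ by $n$ matrix $M_n$ are independent random vectors of type
$(\mu,C,K)$, then
\[
\P\big(\sigma_n(M_n)\le n^{-B}\big)\le n^{-A}.
\]
\end{theorem}

Non-integer values of $A,C,K$ can be rounded up, so this contains the Main
Theorem of Tao and Vu \cite[Theorem 2.18]{TV}. Their statement also assumes that
the columns are ``strongly linearly independent'', which we do not need. The rows
may have different distributions and different $a_j$. The extension to noise-free
entries in \cite[Remark 2.19]{TV} is covered in Section \ref{sec:frozen}.

\subsection{Earlier proofs}
The proof in \cite{TV} uses two substantial results from \cite{TVsing}: an
inverse Littlewood--Offord theorem, and a discretization theorem for generalized
arithmetic progressions. To deduce Theorem \ref{thm:indep}, it also needs a
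refinement of the exponential singularity bound of Kahn, Koml\'os and Szemer\'edi
\cite{KKS}.

For i.i.d.\ noise, later proofs \cite{TVcir,TVsmooth} use nets and a continuous
inverse theorem, together with a pigeonhole argument over scales. The closest
work to ours is that of Jain \cite{Jain}. He avoids inverse theorems by rounding
to integer vectors and counting these modulo a prime, extending the counting
theorem of Ferber, Jain, Luh and Samotij \cite{FJLS}. These three papers allow
non-integer matrices, which we do not. They assume independent entries, and so do
not give Theorem \ref{thm:main}.

The proof below quotes only one result, Chebyshev's estimate for the number of
primes. It borrows the following ideas.
\begin{itemize}
\item The opening conditioning argument goes back to Koml\'os and to Rudelson
\cite{Rud}, and is used in \cite{TV}. The plan of turning approximate equations
into exact ones, after setting aside a few coordinates, is from
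\cite{TV,TVsing}.
\item That concentration forces a dilate of a vector to lie near $\Z^n$ is the
principle behind the method of Hal\'asz \cite{Hal} and the least common
denominator of Rudelson and Vershynin \cite{RV}. Luh, Meehan and Nguyen
\cite[Sections 3--4]{LMN} use it modulo a prime, and Lemma \ref{lem:count} is a
version of their observation for tuples of vectors. Other short arguments modulo
a prime, for singularity, appear in \cite{Fer,CJMS}.
\item Applying convexity to tuples is the K\H{o}v\'ari--S\'os--Tur\'an argument
\cite{KST}. Averaging over primes to preserve a non-zero integer is familiar from
fingerprinting \cite{KR}.
\end{itemize}
Two points appear to be new in this problem. One is to control a geometric
sequence of dilates simultaneously, which replaces the inverse and discretization
theorems. The other is to give each vector its own prime, slightly larger than
the reciprocal of its concentration probability, which makes a crude count
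sufficient.

\section{Proof of Theorem \ref{thm:indep}}

By Theorem \ref{thm:main}, it suffices to check that each row
$X=(x_1,\dots,x_n)$ of $M+N_n$ is of type $(\mu,C+1,1)$. Boundedness is clear. By
Fourier inversion and independence,
\[
\P(X\cdot w=b)\le\int_0^1\prod_{j=1}^n|\E\,e(x_jw_jt)|\,dt .
\]
A deterministic shift of $x_j$ does not change $|\E\,e(x_jt)|$. So concentration
holds with all $a_j\le D$, and hence with $a\le n$.

Taking $w$ to be a basis vector shows that every atom of $x_j$ has mass at most
$1-\mu$. A unit vector $y$ has a coordinate with $|y_j|\ge n^{-1/2}>2n^{-2}$.
Given the other coordinates of $X$, at most one value of $x_j$ satisfies
$|X\cdot y|\le n^{-2}$. This proves non-degeneracy. \qed

\section{Key ingredients}\label{sec:tools}

\subsection{A pigeonhole inequality}
The following inequality is standard.

\begin{lemma}\label{lem:pigeon}
Let $\zeta$ be a random vector in $\R^k$, and let $T\subset\R^k$ be a finite set
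with $|T|\ge2$. Then
\[
\P(\zeta=0)\le\frac1{|T|}+\max_{c\in(T-T)\setminus\{0\}}|\E\,e(c\cdot\zeta)| .
\]
\end{lemma}

\begin{proof}
We have
$\P(\zeta=0)\le\E\big|\frac1{|T|}\sum_{t\in T}e(t\cdot\zeta)\big|^2$. Expand the
square and separate the diagonal terms.
\end{proof}

\subsection{Resonant vectors}
Let $X$ be of type $(\mu,C,K)$, with integers $a_1,\dots,a_n$. Let $\xi$ be a
random vector with independent coordinates, where $\xi_j$ equals each of
$\pm a_j$ with probability $\mu/2$ and equals $0$ otherwise. Its characteristic
function is
\[
\phi(y):=\E\,e(\xi\cdot y)=\prod_{j=1}^n(1-\mu+\mu\cos2\pi a_jy_j)\in[0,1].
\]
The concentration property says exactly that
\begin{equation}\label{eq:model}
\P(X\cdot w=b)\le\P(\xi\cdot w=0)\qquad(w\in\Z^n,\ b\in\Z).
\end{equation}

Put $m=\lceil n^{1/3}\rceil$. Call $y\in\R^n$ \emph{resonant} (for $X$) if
$\tn{a_jy_j}\le1/(2m)$ for all but at most $n^{0.99}$ indices $j$. Since
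$1-\cos2\pi x\ge8\tn{x}^2$,
\begin{equation}\label{eq:decay}
\phi(y)\le\exp(-2\mu n^{0.99}/m^2)\le\exp(-n^{0.3})
\qquad\text{if $y$ is not resonant.}
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Set $L=C+5$ and $r=3(K+L)$, so that $B=r(A+C+5)$, and set $N=n^{B-1}$. Let $\U$
be the finite set of vectors $u\in n^{-L}\Z^n$ that satisfy $1/2\le\|u\|\le n^B$
and have at most $(r+1)n^{0.99}$ non-integer coordinates. We need two lemmas,
which are proved in the next two sections. In both, $X$ is a random vector of
type $(\mu,C,K)$, and $a$ is as in Definition \ref{def:type}.

\begin{lemma}[Rounding]\label{lem:round}
Let $v$ be a unit vector with $\P(|X\cdot v|\le1/N)\ge n^{-A-2}$. Then there is
$u\in\U$ such that, for every $x\in[-n^C,n^C]^n$,
\[
|x\cdot v|\le1/N\quad\Longrightarrow\quad|x\cdot u|\le n^{-3}.
\]
\end{lemma}

\begin{lemma}[Counting]\label{lem:count}
Let $q\le n^{A+3}$ be a prime not dividing $a$. The vectors $u\in\U$ with
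$\P(|X\cdot u|\le n^{-3})\ge n^{0.1}/q$ lie in at most $\exp(o(n))(1+q/m)^n$
classes modulo $q\Z^n$.
\end{lemma}

Let $X_1,\dots,X_n$ be the rows of $M_n$. For $u\in\U$ put
\[
p(u)=\max_{1\le i\le n}\P(|X_i\cdot u|\le n^{-3}).
\]
Since $\|u\|\ge1/2$, non-degeneracy gives $p(u)\le1-\mu/2$. Call $u$ \emph{rich}
if $p(u)\ge n^{-A-2}$.

\subsection{Reduction to rich vectors}
For each $i$ choose a unit vector $v^{(i)}$ that is orthogonal to the rows other
than $X_i$ and depends only on those rows. Suppose $\sigma_n(M_n)\le n^{-B}$.
Take a unit vector $y$ with $\|y^TM_n\|\le n^{-B}$ and an index $i$ with
$|y_i|\ge n^{-1/2}$. Then
\[
|y_i|\,|X_i\cdot v^{(i)}|=|y^TM_nv^{(i)}|\le n^{-B},
\]
so $|X_i\cdot v^{(i)}|\le1/N$. It therefore suffices to show that this last event
has probability at most $2n^{-A-2}$ for each $i$. After relabelling the rows, we
may take $i=n$.

Condition on $X_1,\dots,X_{n-1}$. If the conditional probability of the event is
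at least $n^{-A-2}$, then Lemma \ref{lem:round}, applied to $X_n$ and $v^{(n)}$,
gives a rich $u$ with $|X_l\cdot u|\le n^{-3}$ for all $l<n$. So it is enough to
prove
\begin{equation}\label{eq:goal}
\P\big(\text{some rich $u$ has }|X_l\cdot u|\le n^{-3}\text{ for all }l<n\big)
\le\exp(-\Omega(n)).
\end{equation}

\subsection{A prime for each rich vector}
Let $F_l(u,q)$ be the event that $X_l\cdot u$ is within $n^{-3}$ of $q\Z$, and
let $F(u,q)=\bigcap_{l<n}F_l(u,q)$. As the rows are integer vectors, these events
depend on $u$ only through its class modulo $q\Z^n$.

Fix a rich $u$. Write $p=p(u)$, and let $X_i$ be a row attaining this maximum.
Put $Q=n^{0.1}/p$, so that $n^{0.1}\le Q\le n^{A+3}/2$. Let $\mathcal P$ be the
set of primes in $[Q,2Q]$ that do not divide the integer $a$ of the row $X_i$. We
use two facts.
\begin{itemize}
\item The interval $[Q,2Q]$ contains $\Omega(Q/\log Q)$ primes (Chebyshev; see
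\cite[Chapter XXII]{HW}).
\item A non-zero integer of size $n^{O(1)}$ has only $O(1)$ prime factors that
are at least $n^{0.1}$.
\end{itemize}
Together they give $p|\mathcal P|=\Omega(n^{0.1}/\log n)$.

If $F_l(u,q)$ holds but $|X_l\cdot u|>n^{-3}$, then the integer nearest to
$X_l\cdot u$ is a non-zero multiple of $q$ of size $n^{O(1)}$. For a given value
of $X_l$, this happens for only $O(1)$ primes $q\in\mathcal P$. Hence, for every
$l$,
\[
\sum_{q\in\mathcal P}\P(F_l(u,q))\le p|\mathcal P|+O(1)=(1+o(1))\,p|\mathcal P| .
\]
Averaging over $l$, we find a prime $q\in\mathcal P$ with
\[
\frac1{n-1}\sum_{l<n}\P(F_l(u,q))\le(1+o(1))\,p\le\frac{1-\mu/3}{1+q/m}.
\]
The last step holds because $p(1+q/m)\le p+2n^{0.1}/m\le1-\mu/2+o(1)$. By
independence of the rows and the AM--GM inequality,
\begin{equation}\label{eq:single}
\P(F(u,q))\le\Big(\frac{1-\mu/3}{1+q/m}\Big)^{n-1}.
\end{equation}
Give $u$ the label $(i,q)$.

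\subsection{The union bound}
The event in \eqref{eq:goal} implies $F(u,q)$ for some rich $u$ with label
$(i,q)$. There are at most $n^{A+4}$ labels. Every $u$ with label $(i,q)$
satisfies $\P(|X_i\cdot u|\le n^{-3})\ge n^{0.1}/q$, because $q\ge Q$. By Lemma
\ref{lem:count}, these vectors give at most $\exp(o(n))(1+q/m)^n$ distinct events
$F(u,q)$. By \eqref{eq:single}, the probability in \eqref{eq:goal} is at most
\[
n^{A+4}\exp(o(n))\,(1+n^{A+3})\,(1-\mu/3)^{n-1}=\exp(-\Omega(n)).
\]
This proves the theorem, given the two lemmas. \qed

\section{Proof of Lemma \ref{lem:round}}

A resonant vector gives precision $1/m$ only. We reach precision $m^{-r}$ by
finding a multiple $y$ of (a rounding of) $v$ for which $y,my,\dots,m^{r-1}y$ are
all resonant.

Let $w\in\Z^n$ be a nearest integer point to $Nv$. If $|X\cdot v|\le1/N$, then
$X\cdot w$ is an integer of absolute value at most $1+n^{C+1}/2$. There are at
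most $n^{C+2}$ such integers, so \eqref{eq:model} gives
$\P(\xi\cdot w=0)\ge n^{-A-C-4}$. Take independent copies
$\xi^{(0)},\dots,\xi^{(r-1)}$ of $\xi$, and put
\[
\zeta=\frac1N\sum_{s=0}^{r-1}m^s\,\xi^{(s)}\cdot w,\qquad
\rho=n^{-r(A+C+4)}=n^{r-B}.
\]
Then $\P(\zeta=0)\ge\rho$. Lemma \ref{lem:pigeon} with $T=\{1,2,\dots,2/\rho\}$
gives an integer $1\le t\le2/\rho$ such that $y:=tw/N$ satisfies
\[
\prod_{s=0}^{r-1}\phi(m^sy)=|\E\,e(t\zeta)|\ge\rho/2>\exp(-n^{0.3}).
\]
Each factor is at most $1$. So by \eqref{eq:decay}, each of the vectors $m^sy$ is
resonant.

Call an index $j$ \emph{good} if $\tn{m^sa_jy_j}\le1/(2m)$ for all $0\le s<r$.
All but at most $rn^{0.99}$ indices are good. Whenever $\tn{\theta}\le1/(2m)$, we
have $\tn{m\theta}=m\tn{\theta}$. Applying this $r$ times at a good index gives
\[
m^r\tn{a_jy_j}=\tn{m^ra_jy_j}\le\tfrac12 .
\]
Since $a_j$ divides $a\le n^K$ and $m^r\ge n^{K+L}$, it follows that
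$\tn{ay_j}\le n^{-L}/2$. We can therefore choose $u\in n^{-L}\Z^n$ such that
$|u_j-ay_j|\le n^{-L}/2$ for all $j$, and $u_j\in\Z$ for all good $j$.

Put $\lambda=at$, so that $ay=\lambda w/N$ and
$1\le\lambda\le2n^{K+B-r}\le Nn^{-L}$. For every $j$,
\[
|u_j-\lambda v_j|\le\frac{n^{-L}}2+\frac{\lambda}{2N}\le n^{-L}.
\]
Hence $1/2\le\|u\|\le n^B$, and so $u\in\U$. Finally, if $x\in[-n^C,n^C]^n$ and
$|x\cdot v|\le1/N$, then
\[
|x\cdot u|\le\lambda/N+n^{C+1-L}\le n^{-L}+n^{-4}\le n^{-3}.
\]
This completes the proof. \qed

\section{Proof of Lemma \ref{lem:count}}

Vectors in $\U$ have at most $(r+1)n^{0.99}$ non-integer coordinates, all in
$n^{-L}\Z$. So they lie in $\exp(o(n))$ classes modulo $\Z^n$. It is thus enough
to show that $|U|\le\exp(o(n))(1+q/m)^n$ for any non-empty set $U$ of vectors as
in the lemma that are all congruent modulo $\Z^n$ and pairwise incongruent modulo
$q\Z^n$.

Put $k=10(A+3)$, so that $n^{0.1k}\ge q$. Pick $u^{(0)},\dots,u^{(k)}$ uniformly
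from $U$, independently of each other and of $X$. Set
$z^{(s)}=u^{(s)}-u^{(0)}\in\Z^n$ for $1\le s\le k$. Call the tuple
$(z^{(1)},\dots,z^{(k)})$ \emph{special} if $q^{-1}\sum_sc_sz^{(s)}$ is resonant
for some non-zero $c\in\Z^k$ with all $|c_s|<q$. We bound the probability of
being special from both sides.

\medskip\noindent\emph{Lower bound.}
Let $g(X)$ be the proportion of $u\in U$ with $|X\cdot u|\le n^{-3}$. Then
$\E g(X)\ge n^{0.1}/q$. If $|X\cdot u^{(s)}|\le n^{-3}$ for all $0\le s\le k$,
then the integers $X\cdot z^{(s)}$ all vanish. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\P\big(X\cdot z^{(s)}=0\text{ for all }s\big)\ge\E\,g(X)^{k+1}
\ge(n^{0.1}/q)^{k+1}\ge3q^{-k}.
\end{equation}

Now fix a tuple that is not special, and put
$\zeta=q^{-1}(\xi\cdot z^{(1)},\dots,\xi\cdot z^{(k)})$. Let
$w=\sum_sH^sz^{(s)}$, where the integer $H$ is so large that $\xi\cdot w=0$
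forces $\zeta=0$. Apply \eqref{eq:model} to $w$, then Lemma \ref{lem:pigeon} with
$T=\{0,\dots,q-1\}^k$, and then \eqref{eq:decay}. For this fixed tuple we get
\[
\P\big(X\cdot z^{(s)}=0\text{ for all }s\big)\le\P(\zeta=0)
\le q^{-k}+\exp(-n^{0.3})\le2q^{-k}.
\]
Comparing with \eqref{eq:jensen}, the random tuple is special with probability at
least $q^{-k}$.

\medskip\noindent\emph{Upper bound.}
For $z\in\Z^n$, whether $z/q$ is resonant depends only on $z$ modulo $q$. Let $R$
be the number of classes $z\in(\Z/q\Z)^n$ for which it is. There are $\exp(o(n))$
ways to choose the at most $n^{0.99}$ exceptional coordinates and their residues.
At any other coordinate, $a_jz_j$ is within $q/(2m)$ of a multiple of $q$. As
$q\nmid a_j$, this leaves at most $1+q/m$ residues for $z_j$. Therefore
\[
R\le\exp(o(n))(1+q/m)^n .
\]

Fix a non-zero $c$ as above, say with $c_h\ne0$, and condition on all $u^{(s)}$
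with $s\ne h$. Since $c_h$ is invertible modulo $q$, the vector
$\sum_sc_sz^{(s)}$ is uniformly distributed on $|U|$ distinct classes modulo $q$.
Summing over $c$, the tuple is special with probability at most $(2q)^kR/|U|$.

\medskip
The two bounds give $|U|\le(2q^2)^kR\le\exp(o(n))(1+q/m)^n$, as required. \qed

\section{Frozen entries}\label{sec:frozen}

Theorem \ref{thm:main} still holds, with the same $B$, if the product in the
concentration property omits a set $E$ of at most $n^{0.99}$ indices. The set may
vary from row to row.

To see this, put $a_j=0$ for $j\in E$, and let $a$ be the least common multiple
of the remaining $a_j$. Sections \ref{sec:tools} and \ref{sec:main} are
unchanged. In the proof of Lemma \ref{lem:round}, declare the indices in $E$ not
to be good. Then at most $(r+1)n^{0.99}$ indices are not good, which the
definition of $\U$ allows. In the proof of Lemma \ref{lem:count}, let the
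coordinates in $E$ take arbitrary residues. This multiplies the bound on $R$ by
$q^{|E|}=\exp(o(n))$.

\end{document}
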